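\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QSym}{\mathbf{QSym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title[Layerings of finite spaces]{Layerings of finite spaces, $B_\infty$-algebras, and quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foissy, Malvenuto and Patras proved that finite topological spaces span a commutative cofree Hopf algebra, which is also an infinitesimal, a shuffle and an unshuffle bialgebra. We give a short direct proof. Cutting a space in all possible ways into join-indecomposable layers defines a map to a tensor space. This map turns the join into concatenation and the coproduct into deconcatenation, and a comparison of word lengths shows that it is bijective. No rigidity theorem, M\"obius inversion or unique factorization is used. The same construction, with other weights on the layers, gives the Hopf algebra morphisms onto quasi-symmetric functions.
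\end{abstract}
\maketitle

\section{Introduction}

Since Alexandroff \cite{Alexandroff}, it has been known that a topology on a finite set is the same thing as a preorder. Foissy, Malvenuto and Patras \cite{FMP} equipped the linear span $\F$ of finite spaces with two products, the sum and the join, and with a coproduct indexed by open subsets. Their main theorem states that $\F$ is a commutative cofree Hopf algebra, hence the enveloping algebra of a $B_\infty$-algebra, and that it carries infinitesimal, shuffle and unshuffle bialgebra structures (Theorem~\ref{main} below). They also constructed a family of Hopf algebra morphisms from $\F$ onto quasi-symmetric functions (Theorem~\ref{qsym}). We give simpler proofs of both theorems.

Two methods are in use for results of this kind. In the first, one checks coassociativity and the infinitesimal relation by computation. One then applies the rigidity theorem of Berstein \cite{Berstein} and Loday and Ronco \cite[Thm.~2.6]{LR}, whose proof in \cite{LR} rests on an inductive study of an idempotent projecting onto the primitive elements. This is the route taken in \cite{FMP} and, for labelled topologies, in \cite{FM}; see \cite{FP} for later developments. In the second, one orders the basis, changes it by M\"obius inversion, computes the coproduct in the new basis, and concludes by a unique factorization theorem. This is done for permutations in \cite{AS}; see also \cite{CS2,Sanchez}. For topologies, the corresponding basis is the ribbon basis of \cite{FM}.

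Our proof consists of one map and three observations. Let $V$ be the span of the join-indecomposable spaces. We send a space to the sum, in $T(V)$, of all its decompositions into successive indecomposable layers. This map respects coproducts, because cutting a sequence of layers amounts to choosing an open set. It respects products, because an indecomposable layer cannot meet both factors of a join. It is bijective, because it sends a join of indecomposable spaces to the corresponding word plus longer words. Coassociativity, the infinitesimal relation and unique factorization for the join are consequences of the argument, and none of them has to be checked on spaces.

The shape of the map is classical. It is the universal morphism to a cofree coalgebra, as in \cite[1.3]{LR} and \cite[Thm.~4.1]{ABS}, and Loday and Ronco obtain their isomorphism by applying it to their idempotent. The use of indecomposable objects as cogenerators, together with a triangularity argument, appears in the work of Crapo and Schmitt on matroids \cite{CS1}. Our contribution is the observation that, when the idempotent is replaced by the obvious projection onto $V$, the map is visibly multiplicative, and that this suffices for the whole theorem. The general results of \cite{FMP} on Schur--Weyl categories are neither used nor reproved.

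Section 2 fixes the notation for finite spaces, and Section 3 recalls the classical structures on words. Section 4 contains the proof of the main theorem. Section 5 treats quasi-symmetric functions.

The ground field $K$ is arbitrary. Algebras and coalgebras are graded and connected; the counit $\epsilon$ is the projection onto degree $0$, and $\overline H=\operatorname{Ker}\epsilon$. We use the standard fact that a graded connected bialgebra is a Hopf algebra.

\section{Topologies on finite sets}

\subsection{Notation and definitions}

We regard a finite topological space as a finite set with a preorder $\leq$. A subset $O$ is open if $x\in O$ and $x\leq y$ imply $y\in O$. Subspaces carry the induced preorder. We write $x<y$ if $x\leq y$ and $y\not\leq x$.

Let $\F$ be the vector space whose basis is the set of homeomorphism classes of finite spaces, graded by cardinality. A space and its class are denoted by the same letter, and $1$ is the empty space. Following \cite{FMP}, we put
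$$\Delta(X)=\sum_{O\text{ open in }X}(X\setminus O)\otimes O.$$
For the moment, $\Delta$ is just a linear map from $\F$ to $\F\otimes\F$.

\subsection{Sums and joins}

The \emph{sum} $X.Y$ is the disjoint union of $X$ and $Y$, with no relation between a point of $X$ and a point of $Y$. The \emph{join} $X\succ Y$ is the disjoint union with $x<y$ for all $x\in X$, $y\in Y$. Both operations are clearly associative with unit $1$, and the sum is commutative.

A nonempty space is \emph{indecomposable} if it is not the join of two nonempty spaces. By induction on the cardinality, every space is a join of indecomposable spaces, in at least one way.

\begin{defi}
A \emph{layering} of $X$ is a sequence $(L_1,\ldots,L_k)$ of nonempty subspaces, called layers, which partition $X$ and satisfy
$$(x\in L_i,\ y\in L_j,\ x\leq y)\Longrightarrow i\leq j.$$
The empty space has one layering, with $k=0$.
\end{defi}

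Layerings are the sequences of fibres of the standard linear extensions of \cite{FMP}.

\section{Bialgebras of words}

Let $W$ be a vector space graded in positive degrees, and $T(W)=\bigoplus_{k\geq0}W^{\otimes k}$. We write $[w_1|\cdots|w_k]$ for $w_1\otimes\cdots\otimes w_k$ and call it a word of length $k$. Concatenation is denoted by juxtaposition, and deconcatenation by
$$\Delta[w_1|\cdots|w_k]=\sum_{i=0}^k[w_1|\cdots|w_i]\otimes[w_{i+1}|\cdots|w_k].$$
A Hopf algebra is \emph{cofree} if it is isomorphic to some $(T(W),\Delta)$ as a coalgebra; $W$ then corresponds to its primitive elements. A \emph{$B_\infty$-algebra} structure on $W$ is a product making $(T(W),\Delta)$ a Hopf algebra, and this Hopf algebra is the \emph{$B_\infty$-enveloping algebra} of $W$ \cite{GJ,FMP}.

Here are the other notions that occur in the main theorem. We write $\Delta(x)=\sum x_1\otimes x_2$, and $\tau$ is the flip of two tensor factors.

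\begin{defi}
\begin{enumerate}
\item An \emph{infinitesimal bialgebra} is a unital associative algebra with a counital coassociative coproduct such that
$$\Delta(xy)=\Delta(x)(1\otimes y)+(x\otimes1)\Delta(y)-x\otimes y.$$
\item A \emph{shuffle bialgebra} is a Hopf algebra $(H,\sh,\Delta)$ with a bilinear operation $\prec$ on $\overline H$ such that, for $x,y,z\in\overline H$,
\begin{gather*}
x\sh y=x\prec y+y\prec x,\qquad (x\prec y)\prec z=x\prec(y\sh z),\\
\Delta(x\prec y)=1\otimes(x\prec y)+\sum(x_1\prec y_1)\otimes(x_2\sh y_2).
\end{gather*}
In the last sum, $a\prec1=a$ for $a\in\overline H$, and $1\prec b=0$ for $b\in H$.
\item An \emph{unshuffle bialgebra} is a Hopf algebra $(H,\cdot,\delta)$ with a linear map $\delta_\prec:\overline H\to\overline H\otimes H$ such that, on $\overline H$,
\begin{gather*}
\delta=\delta_\prec+\tau\delta_\prec,\qquad(\Id\otimes\epsilon)\delta_\prec=\Id,\\
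(\delta_\prec\otimes\Id)\delta_\prec=(\Id\otimes\delta)\delta_\prec,\qquad
\delta_\prec(xy)=\delta_\prec(x)\delta(y).
\end{gather*}
\end{enumerate}
\end{defi}

These axioms are modelled on $T(W)$, so the next lemma is well known. We recall the verification for completeness.

\begin{lemma}\label{words}
The space $T(W)$ is an infinitesimal bialgebra for concatenation and deconcatenation, a shuffle bialgebra whose coproduct is deconcatenation, and an unshuffle bialgebra whose product is concatenation.
\end{lemma}

\begin{proof}
A cut of $uv$ is a cut of $u$ or a cut of $v$, and only the cut between $u$ and $v$ is of both kinds. This is the infinitesimal relation.

Let $u\sh v$ be the sum of the shuffles of $u$ and $v$. Let $\delta(u)=\sum_I u_I\otimes u_{I^c}$, where $I$ runs over the sets of positions of $u$ and $u_I$ is the corresponding subword. These define the two classical Hopf algebras $(T(W),\sh,\Delta)$ and $(T(W),\cdot,\delta)$ \cite[Ch.~1]{Reutenauer}.

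For nonempty $u,v$, let $u\prec v$ be the sum of the shuffles whose first letter comes from $u$. The first axiom is clear. Both sides of the second list the shuffles of three words whose first letter comes from the first word. For the third, cutting a shuffle amounts to cutting $u$ and $v$ and shuffling the left parts and the right parts separately; unless the left part is empty, it contains the first letter.

Let $\delta_\prec(u)$ be the part of $\delta(u)$ where $1\in I$. The first two axioms are clear. Both sides of the third list the distributions of the positions into three sets with $1$ in the first set. The fourth holds because the first letter of $uv$ is that of $u$.
\end{proof}

\section{$B_\infty$-algebras and finite spaces}

\subsection{From spaces to words}

Given a linear map $\lambda:\overline\F\to W$, define $\Phi_\lambda:\F\to T(W)$ by
$$\Phi_\lambda(X)=\sum_{(L_1,\ldots,L_k)\text{ layering of }X}[\lambda(L_1)|\cdots|\lambda(L_k)].$$
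In particular $\Phi_\lambda(1)=1$. If $\lambda$ preserves degrees, so does $\Phi_\lambda$.

\begin{lemma}\label{cut}
We have $\Delta\circ\Phi_\lambda=(\Phi_\lambda\otimes\Phi_\lambda)\circ\Delta$.
\end{lemma}

\begin{proof}
The terms of $\Delta\Phi_\lambda(X)$ are indexed by a layering $(L_1,\ldots,L_k)$ of $X$ and an index $0\leq i\leq k$. The set $O=L_{i+1}\cup\cdots\cup L_k$ is open, and $(L_1,\ldots,L_i)$ and $(L_{i+1},\ldots,L_k)$ are layerings of $X\setminus O$ and $O$. Conversely, if $O$ is open, a layering of $X\setminus O$ followed by a layering of $O$ is a layering of $X$. So the two sides have the same terms.
\end{proof}

Let $V\subset\overline\F$ be the span of the indecomposable spaces. Let $\pi:\overline\F\to V$ fix the indecomposable spaces and send the others to $0$, and put $\Phi=\Phi_\pi$. Thus $\Phi(X)$ is the sum of the words $[L_1|\cdots|L_k]$ over the layerings of $X$ all of whose layers are indecomposable.

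\begin{theo}\label{iso}
The map $\Phi:\F\to T(V)$ is a graded linear isomorphism. It carries $\succ$ to concatenation and $\Delta$ to deconcatenation.
\end{theo}

\begin{proof}
The statement on coproducts is Lemma~\ref{cut}.

A subspace $L$ of $X\succ Y$ is the join $(L\cap X)\succ(L\cap Y)$. An indecomposable layer therefore lies in $X$ or in $Y$, and the layers in $X$ precede those in $Y$. So the layerings of $X\succ Y$ with indecomposable layers are exactly the concatenations of such a layering of $X$ and such a layering of $Y$. That is,
$$\Phi(X\succ Y)=\Phi(X)\Phi(Y).$$

If $X$ is indecomposable, $\Phi(X)$ is $[X]$ plus longer words. Hence, for indecomposable $X_1,\ldots,X_k$,
$$\Phi(X_1\succ\cdots\succ X_k)=[X_1|\cdots|X_k]+\text{longer words}.$$
Define $J:T(V)\to\F$ by $J[X_1|\cdots|X_k]=X_1\succ\cdots\succ X_k$. We have just seen that $\Phi J-\Id$ increases length. Words of degree $n$ have length at most $n$, so $\Phi J-\Id$ is nilpotent in each degree, and $\Phi J$ is bijective. In particular $J$ is injective. It is surjective because every space is a join of indecomposable spaces. So $J$ is bijective, and hence so is $\Phi$.
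\end{proof}

{\bf Examples.} Write $\bullet$ for the point, $A=\bullet.\bullet$ and $C=\bullet\succ\bullet$. Then
\begin{align*}
\Phi(C)&=[\bullet|\bullet],\\
\Phi(A)&=[A]+2[\bullet|\bullet],\\
\Phi(\bullet\succ A)&=[\bullet|A]+2[\bullet|\bullet|\bullet],\\
\Phi(\bullet.C)&=[\bullet.C]+[A|\bullet]+[\bullet|A]+3[\bullet|\bullet|\bullet].
\end{align*}

\subsection{The main theorem}

\begin{theo}[{\cite[Section 6]{FMP}}]\label{main}
\begin{enumerate}
\item With the sum as product, $(\F,.,\Delta)$ is a commutative Hopf algebra.
\item With the join as product, $(\F,\succ,\Delta)$ is an infinitesimal bialgebra.
\item The Hopf algebra $(\F,.,\Delta)$ is cofree. It is isomorphic to the $B_\infty$-enveloping algebra of a $B_\infty$-algebra, namely $V$.
\item The space $\F$ has a shuffle bialgebra structure with coproduct $\Delta$, and an unshuffle bialgebra structure with product $\succ$.
\end{enumerate}
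\end{theo}

\begin{proof}
Transporting the structures of Lemma~\ref{words} along the isomorphism $\Phi$ gives (2) and (4). In particular, $\Delta$ is coassociative with counit $\epsilon$.

The open sets of $X.Y$ are the unions of an open set of $X$ and an open set of $Y$, so $\Delta(X.Y)=\Delta(X).\Delta(Y)$. Thus $(\F,.,\Delta)$ is a graded connected commutative bialgebra, which gives (1).

Finally, $\Phi$ is a coalgebra isomorphism onto $(T(V),\Delta)$, and it transports the sum to a product $*$ making $(T(V),\Delta)$ a Hopf algebra. This is (3).
\end{proof}

{\bf Remarks.}
\begin{enumerate}
\item The bijectivity of $J$ says that $(\F,\succ)$ is freely generated by the indecomposable spaces, which is proved separately in \cite[Section 3]{FMP}.
\item Infinitesimal bialgebras are also described in \cite{FMP} as cocommutative cogroups in associative algebras. This structure, too, is transported by $\Phi$. On the free algebra $T(V)$, it is induced by the diagonal $V\to V\oplus V$.
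\item No division occurs, so the proof is valid over any commutative ring.
\end{enumerate}

The isomorphism also makes the primitive elements and the $B_\infty$-structure explicit. For a nonempty space $X$, put
$$e(X)=\sum_{(L_1,\ldots,L_k)\text{ layering of }X}(-1)^{k-1}L_1\succ\cdots\succ L_k.$$

\begin{cor}
\begin{enumerate}
\item For indecomposable spaces $X_1,\ldots,X_k$,
$$\Phi^{-1}[X_1|\cdots|X_k]=e(X_1)\succ\cdots\succ e(X_k).$$
The $e(X)$, for $X$ indecomposable, form a basis of the primitive elements of $\F$.
\item For nonempty words $u,v$, the component of $u*v$ in $V$ is $\Phi^{-1}(u).\Phi^{-1}(v)$.
\end{enumerate}
\end{cor}

\begin{proof}
The component of $\Phi(x)$ in $V$ is $\pi(x)$. By the bijection in the proof of Lemma~\ref{cut}, the sum of the $L_1\otimes\cdots\otimes L_k$ over the layerings with $k$ layers is the iterated reduced coproduct of $X$. So $\Phi e\Phi^{-1}$ cuts a word into $k$ nonempty pieces, concatenates them again, and sums with the sign $(-1)^{k-1}$. It multiplies a word of length $n\geq1$ by $\sum_k(-1)^{k-1}\binom{n-1}{k-1}$, which is $1$ for $n=1$ and $0$ otherwise. Hence $\Phi(e(X))=[\pi(X)]$, and (1) follows from Theorem~\ref{iso}.

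A join of two nonempty spaces is connected, so a sum of two nonempty spaces is indecomposable. Thus $\pi$ fixes $\Phi^{-1}(u).\Phi^{-1}(v)$, which gives (2).
\end{proof}

The map $e$ is the idempotent of Loday and Ronco. So, once $V$ is identified with the primitive elements through $e$, the map $\Phi$ turns out to be the isomorphism of \cite[Thm.~2.6]{LR}.

\section{Morphisms to quasi-symmetric functions}

The Hopf algebra $\QSym$ is the subalgebra of $K[[x_1,x_2,\ldots]]$ with basis
$$M_{(a_1,\ldots,a_k)}=\sum_{i_1<\cdots<i_k}x_{i_1}^{a_1}\cdots x_{i_k}^{a_k},\qquad k\geq0,\quad a_1,\ldots,a_k\geq1.$$
Its coproduct deconcatenates the index \cite{MR}. As a coalgebra, we identify it with $T(W)$, where $W$ is spanned by the $M_{(a)}$ and $M_{(a_1,\ldots,a_k)}=[M_{(a_1)}|\cdots|M_{(a_k)}]$.

Fix $q\in K$, with the convention $0^0=1$. For an order-preserving map $f:X\to\N_{>0}$, let $\alpha(f)$ be the number of pairs $y<z$ in $X$ with $f(y)=f(z)$. The following generating function of \cite{FMP} is a $q$-analogue of Stanley's enumerator of $P$-partitions \cite{Stanley}:
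$$\phi_q(X)=\sum_{f\text{ order-preserving}}q^{\alpha(f)}\prod_{y\in X}x_{f(y)}.$$
We denote by $s(L)$ the number of pairs $y<z$ in a space $L$.

\begin{theo}[{\cite[Section 7]{FMP}}]\label{qsym}
The map $\phi_q$ is a surjective Hopf algebra morphism from $(\F,.,\Delta)$ to $\QSym$, and
\begin{equation}\label{expansion}
\phi_q(X)=\sum_{(L_1,\ldots,L_k)\text{ layering of }X}q^{s(L_1)+\cdots+s(L_k)}M_{(|L_1|,\ldots,|L_k|)}.
\end{equation}
\end{theo}

\begin{proof}
An order-preserving map is given by the layering formed by its nonempty fibres, together with its values $i_1<\cdots<i_k$ on them. This proves \eqref{expansion}. Thus $\phi_q=\Phi_\lambda$ for $\lambda(L)=q^{s(L)}M_{(|L|)}$, and $\phi_q$ is a coalgebra morphism by Lemma~\ref{cut}.

An order-preserving map on $X.Y$ is a pair of such maps on $X$ and $Y$, and $\alpha$ is additive. So $\phi_q$ is multiplicative.

Let $B_a$ be the space with $a$ points and the indiscrete topology, so that $s(B_a)=0$. In a layering of $B_{a_1}\succ\cdots\succ B_{a_k}$, each layer is a union of consecutive factors. The image of this space is therefore $M_{(a_1,\ldots,a_k)}$ plus shorter words. Surjectivity follows by induction on $k$.
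\end{proof}

The compatibility with the join is obtained in the same way. Define a product $\succ_q$ on $\QSym$, with unit $1$, by
$$M_{(a_1,\ldots,a_k)}\succ_qM_{(b_1,\ldots,b_l)}=M_{(a_1,\ldots,a_k,b_1,\ldots,b_l)}+q^{a_kb_1}M_{(a_1,\ldots,a_k+b_1,\ldots,b_l)}.$$

\begin{prop}[{\cite[Section 7]{FMP}}]
The triple $(\QSym,\succ_q,\Delta)$ is an infinitesimal bialgebra, and $\phi_q$ is a morphism from $(\F,\succ,\Delta)$ onto it.
\end{prop}

\begin{proof}
Let $X,Y$ be nonempty. In a layering of $X\succ Y$, no layer meeting $Y$ strictly precedes a layer meeting $X$. So each layering arises exactly once from layerings $(L_1,\ldots,L_k)$ of $X$ and $(L'_1,\ldots,L'_l)$ of $Y$, either by concatenating them or by concatenating them and merging $L_k$ with $L'_1$. Since
$$s(L_k\succ L'_1)=s(L_k)+s(L'_1)+|L_k||L'_1|,$$
formula \eqref{expansion} gives $\phi_q(X\succ Y)=\phi_q(X)\succ_q\phi_q(Y)$. As $\phi_q$ is a surjective coalgebra morphism, associativity and the infinitesimal relation pass from $\F$ to $\QSym$.
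\end{proof}

\end{document}
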